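# Sharp Bounds for Gossip PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gossip PCA estimates the leading eigenvector of an $n\times n$ symmetric matrix by running power iteration with independent random sparsifications and averaging the normalized iterates. Let $\theta$ be the relative noise level and $g$ the relative spectral gap. Korada, Montanari and Oh bounded the limiting error by $O(\theta^2g^{-2}\log^2(1/\theta))$, assuming a warm start and $\theta\le g^{3/2}/40$. We give a finite-time bound that also holds from a random start. The worst-case limiting error is of order $\theta^2/g$ when $\theta\le g/2$, and of order one for every $\theta>g/2$.

We then modify the iteration to remove both the error floor and the threshold. Under a variance bound alone, the new algorithm reaches error $\varepsilon$ with probability $1-\delta$ using
$$O\Big(g^{-1/2}\log\tfrac{n}{\varepsilon\delta}+\theta^2g^{-2}\big(\log n+\varepsilon^{-2}\log\tfrac1\delta\big)\Big)$$
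noisy matrix-vector products. This improves the known worst-case guarantees for streaming PCA with a spectral gap. In high dimension it is optimal up to a universal constant.

## 1 Introduction and overview

A network of $n$ nodes holds a symmetric matrix $M$, one row per node, and wants to compute its leading unit eigenvector $u$. Write $\lambda>0$ for the corresponding eigenvalue, and suppose that all other eigenvalues have modulus at most $(1-g)\lambda$, with $g\in(0,1)$. An exact product with $M$ takes about $n$ messages per node. A product with a sparse random matrix of mean $M$, such as those of [AM07], is much cheaper.

Korada, Montanari and Oh [KMO11] proposed drawing a fresh sparsification $S^{(s)}$ in each round and computing
$$x_s=\frac{S^{(s)}x_{s-1}}{\|S^{(s)}x_{s-1}\|},\qquad \hat u^{(t)}=\frac{x_1+\dots+x_t}{\|x_1+\dots+x_t\|}.\tag{1}$$
They called this algorithm Gossip PCA. Put $\operatorname{err}(v)=\min(\|v-u\|,\|v+u\|)$. Their Theorem 2.1 states that, with probability at least $1-\max(\delta,16/n^2)$,
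$$\operatorname{err}(\hat u^{(t)})\le\frac{18\,\theta}{g\sqrt{t\delta}}+12\Big(\frac{\theta\log(1/\theta)}{g}\Big)^2.\tag{2}$$
It requires $\|S^{(s)}-M\|_2\le\theta\lambda$ with $\theta\le g^{3/2}/40$, and an initial vector within $\theta/g$ of $u$. The matrices must also be i.i.d. and nonsingular, with no common invariant subspace. The authors argued heuristically that the condition on the initial vector is unnecessary.

Our first result confirms this for a random initial vector and sharpens the estimate. For all $\theta\le g/2$, with probability at least $1-\delta$,
$$\operatorname{err}(\hat u^{(t)})\le\frac Cg\Big(\theta\sqrt{\frac{\log(1/\delta)}t}+\theta^2+\frac{\log(n/\delta)}t\Big).$$
Only independence, unbiasedness and the norm bound are used. For larger $\theta$, the same estimate holds for a time exponential in $g/\theta^2$.

One would like a bound with no floor and no restriction on $\theta$. We prove that iteration (1) admits neither: the floor $\theta^2/g$ is attained, and the threshold $g/2$ is exact. We therefore ask how many noisy products the best algorithm needs. Our second result answers this up to a constant factor in high dimension. Its main ingredient is a random shift of each factor in a matrix product, which limits the damage from an arbitrarily bad factor to a constant.

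Section 2 describes the algorithms and states the theorems. Section 3 discusses their consequences, and Section 4 reviews earlier work. Section 5 proves the upper bounds, using lemmas established in Section 6. Section 7 proves the lower bounds.

## 2 Main results

Throughout, $n\ge2$ and $\varepsilon,\delta\in(0,1/2]$. The letters $C,c$ denote positive universal constants, and $P=I-uu^*$. The matrices $S^{(1)},S^{(2)},\dots$ are independent with mean $M$. They need not be symmetric or identically distributed. We use one of two noise conditions, of which the second is weaker:

**(A1)** $\|S^{(s)}-M\|_2\le\theta\lambda$ almost surely.

**(A2)** $\mathbb E\|(S^{(s)}-M)x\|^2\le\theta^2\lambda^2\|x\|^2$ for every $x\in\mathbb R^n$.

A *query* multiplies one chosen vector by the next matrix of the sequence.

### 2.1 Algorithms

Gossip PCA is defined by (1), starting from a unit vector $x_0$. If a denominator vanishes, we assign it the largest possible error, $\sqrt2$.

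We call the second algorithm *Shifted Gossip PCA*. Its inputs are $g,\theta,\varepsilon,\delta$ and a rough scale $\lambda_0$ with $\lambda_0\le\lambda\le n\lambda_0$, for example $\lambda_0=\max_{ij}|M_{ij}|$. Fix the constants
$$\Lambda_0=e^{1000},\qquad \Lambda_1=e^{9\sqrt{\Lambda_0}},\qquad \sigma_0=8^{-51},$$
which we have not tried to optimize. For a large universal $C_0$, set
$$\gamma=g/4,\qquad k=\big\lceil\sqrt{3\Lambda_0/\gamma}\,\big\rceil,\qquad K=2\big\lceil C_0\log\tfrac n{\varepsilon\delta}\big\rceil.$$
The algorithm uses two operations.

**Blocks.** Given $\mu>0$ and $\sigma\in(0,1]$, let $m=1+\lfloor2k(k+1)^2\theta^2/\sigma^2\rfloor$. Let each of $\bar S_1,\dots,\bar S_k$ be the average of $m$ fresh matrices. A *block* $R=R(\mu,\sigma)$ is the random linear map defined by
$$y_{-1}=0,\quad y_0=x,\quad y_j=\tfrac2\mu\bar S_jy_{j-1}-y_{j-2},\qquad Rx=\frac{y_k}{k+1}.\tag{3}$$
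The number of queries needed to apply it is
$$km\le C\big(g^{-1/2}+\theta^2/(g\sigma)^2\big).\tag{4}$$
A *shifted step* replaces $x$ by the normalization of $(R+\xi I)x$, where $\xi$ is a fresh uniform variable on $[-1,1]$.

**Selection.** The sine of the angle is a metric on lines, and the distance from a unit vector $x$ to $u$ in this metric is $\|Px\|$. To *select at radius $\eta$* from a list of unit vectors, return a member that is within $2\eta$ of more than half of the list. If more than half of the list is within $\eta$ of $u$, such a member exists, and every such member is within $3\eta$ of $u$.

Put $\mu_i=\lambda_0e^{i\gamma}$ for $i\in\mathbb Z$. Let $J$ be the largest nonnegative integer with $2^{J-1}\varepsilon\le\min(\frac12,\theta g^{-3/4})$, or $J=0$ if there is none. Put $\varepsilon_j=2^{J-j-1}\varepsilon$ for $0\le j\le J$.

**Phase 0 (candidates).** If $g>(\delta/4n)^2$, let $\mathcal I=\{0,\dots,\lfloor\gamma^{-1}\log n\rfloor\}$. Otherwise, estimate each column of $M$ by averaging $1+\lfloor\theta^2/(ng^2)\rfloor$ queries. Call the result $\widehat M$, and let $\mathcal I=\{i:|\log(\mu_i/\|\widehat M\|_2)|\le5ng/\sqrt\delta\}$.

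**Phase 1 (locating the gap).** Draw a uniform unit vector $x$. A *test at $\mu$* applies a fresh block $R=R(\mu,\sigma_0)$ to $x$. If $\|Rx\|>2$, it answers *large* and leaves $x$ unchanged. Otherwise it answers *small* and performs a shifted step with this $R$.

Give weight one to each index in $\mathcal I$, and run $K/2$ rounds. In each round, take as *pivot* the smallest weighted median $i$, and test at $\mu_{i-1}$ and at $\mu_{i+1}$.

- If the first answer is *small*, halve the weights of all $j\ge i$.
- Otherwise, if the second answer is *large*, halve the weights of all $j\le i$.

Let $\hat\imath$ be the lower median of the $K/2$ pivots, and set $\mu=\mu_{\hat\imath-2}$.

**Phase 2 (finding the direction).** From a fresh uniform unit vector, perform $K$ shifted steps with fresh blocks $R(\mu,\sigma_0\varepsilon_0/\Lambda_1)$. Select $x$ among the $K$ iterates at radius $\varepsilon_0/3$.

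**Phase 3 (refinement).** For $j=1,\dots,J$, apply $N_j=\lceil\log_2(4/\delta)\rceil+J-j$ fresh blocks $R(\mu,\sigma_0\varepsilon_j/\Lambda_1)$, each to the current $x$. Normalize the results and select the new $x$ at radius $\varepsilon_j/3$. Output the final $x$.

If an instruction is ever undefined, the algorithm stops with an arbitrary output.

### 2.2 Analysis

We begin with the original algorithm.

**Theorem 2.1.** *Assume (A1), and let $x_0$ and $b$ be given by one of the following:*

- *(warm start) $x_0$ is a fixed unit vector and $b=\|x_0-u\|\le2/5$;*
- *(random start) $x_0$ is uniform on the sphere, independent of the matrices, and $b=\log(n/\delta)$.*

*Then for every $t\ge1$, with probability at least $1-\delta-\pi_t$,*
$$\operatorname{err}(\hat u^{(t)})\le C\min\Big(t,\frac1g\Big)\Big(\theta\sqrt{\frac{\log(1/\delta)}t}+\theta^2+\frac bt\Big).\tag{5}$$
*Here $\pi_t=0$ if $\theta\le g/2$, and $\pi_t=C(1+gt)e^{-cg/\theta^2}$ otherwise.*

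For $\theta\le g/2$, taking $\delta=t^{-2}$ and applying Borel–Cantelli gives $\limsup_t\operatorname{err}(\hat u^{(t)})\le C\theta^2/g$ almost surely. Both this bound and its range are sharp.

**Theorem 2.2.** *For every $g\in(0,1)$ and $\theta>0$, there are a matrix $M$ with gap $g$ and i.i.d. symmetric matrices satisfying (A1) such that the following holds almost surely.*

*(i) If $\theta\le g/2$ and $x_0=u$, then $\liminf_t\operatorname{err}(\hat u^{(t)})\ge c\,\theta^2/g$.*

*(ii) If $\theta>g/2$, then $\operatorname{err}(\hat u^{(t)})\to\sqrt2$ for every $x_0$ outside a fixed hyperplane.*

The shifted algorithm has neither limitation. Define
$$Q=\frac1{\sqrt g}\log\frac n{\varepsilon\delta}+\frac{\theta^2}{g^2}\Big(\log n+\frac{\log(1/\delta)}{\varepsilon^2}\Big).$$

**Theorem 2.3.** *Assume (A2), with any $\theta\ge0$. Shifted Gossip PCA makes at most $CQ$ queries. With probability at least $1-\delta$, its output has error at most $\varepsilon$.*

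The matching lower bound combines standard testing arguments with a theorem of Simchowitz, El Alaoui and Recht [SER18].

**Theorem 2.4.** *Let $n\ge3$ and $\varepsilon,\delta\le1/8$. Suppose an algorithm with the same inputs makes at most $T$ queries. Suppose also that it has error at most $\varepsilon$ with probability at least $1-\delta$ whenever the matrices are i.i.d., symmetric and satisfy (A1).*

*(i) If $\theta\ge8g\varepsilon$, then $T\ge c\,\theta^2\log(1/\delta)/(g\varepsilon)^2$.*

*(ii) If $\theta\ge4g$, then $T\ge c\,\theta^2g^{-2}\log n$.*

*(iii) If $g\le1/6$, $n\ge g^{-C}$ and $\varepsilon,\delta\ge1/n$, then $T\ge cQ$ for every $\theta\ge0$.*

## 3 Examples and applications

### 3.1 Computation-accuracy tradeoff

Keep each entry of $M$ independently with probability $d/n$, and multiply the retained entries by $n/d$. Then
$$\mathbb E\|(S-M)x\|^2=\Big(\frac nd-1\Big)\sum_{i,j}M_{ij}^2x_j^2 .$$
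So (A2) holds with $\theta^2=\nu/d$, where $\nu=n\lambda^{-2}\max_j\sum_iM_{ij}^2$. If all entries are $O(\lambda/n)$, then $\nu=O(1)$.

Theorem 2.3 applies even to $d=1$, where $\|S-M\|_2/\lambda$ can diverge with $n$. Fix $g,\nu,\delta$, and let $\chi$ be the expected number of messages per node. As in [KMO11], we do not count the computation of norms and scalar products. The error is then $O(\chi^{-1/2})$ as soon as $\chi\ge C\log n$, with one link per node per round on average. The same scaling is derived in [KMO11] from a warm start, with $d$ of order $\sqrt\chi\log^2\chi$.

### 3.2 The transient term

The term $b/(gt)$ in (5) has no counterpart in (2), but it is necessary. Take $S^{(s)}=M=\operatorname{diag}(1,1-g,\dots,1-g)$ with $g\le1/2$. The tangent of the angle to $u$ decays as $(1-g)^s$, so a warm start gives an error of order $b/(gt)$ for $t\ge1/g$. At fixed $t$, this persists under sufficiently small noise.

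With $b=\theta/g$, $t=\lceil1/g\rceil$ and $\theta\to0$, this example shows that (2) needs a correction for small $g$. In the proof of Lemma 5.3 of [KMO11], a factor $g^{-2}$ is carried forward as $g^{-1}$. Restoring it replaces $g$ by $g^{3/2}$ in the first term of (2). We do not use that lemma.

### 3.3 Limitations

The constants in Theorem 2.3 are far too large for practical use. Outside Phase 0, the algorithm stores $O(K)$ vectors, whereas (1) stores two. We do not claim that $Q$ is optimal outside the range of Theorem 2.4(iii), or that the exponent in $\pi_t$ is optimal.

## 4 Related work

We know of no later improvement of (2) for the estimator (1). The underlying problem has been studied extensively as streaming PCA, mostly through Oja's update $x\mapsto(I+\eta_sS^{(s)})x$. We translate the closest results into our notation.

Jain, Jin, Kakade, Netrapalli and Sidford [JJKNS16] treat bounded noise and positive semidefinite $M$. They reach error $\varepsilon$ with probability $3/4$ after $O\big((1+\theta^2)g^{-2}\log^2n+\theta^2(g\varepsilon)^{-2}\log n\big)$ samples. They also remove the last logarithm at the price of a burn-in polynomial in $n$. Huang, Niles-Weed and Ward [HNW21] obtain general confidence levels, and several eigenvectors, after a burn-in of order $\theta^2/(g\delta)^2$ times the fourth power of a logarithm.

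The closest result to Theorem 2.3 is due to Gu, Kumar, Tian and Yang [GKTY26]. They assume (A2) for both $S^{(s)}$ and its transpose, and use $g^{-1}+\theta^2/(g\varepsilon)^2$ samples up to polylogarithmic factors. Theorem 2.3 drops the condition on the transpose, replaces $g^{-1}$ by $g^{-1/2}$, and determines the logarithmic factors. In particular, $\log n$ and $\log(1/\delta)$ enter additively. Their result also covers matrices without a gap, which ours does not. For rank-one samples, see also [AL17], and the instance-dependent bounds for averaged Oja iterates in [PRS26].

Hardt and Price [HP14] analyze power iteration with arbitrary errors. From a single random vector, they need the error along $u$ to be $O(g\lambda/\sqrt n)$. An accelerated version is analyzed in [AEM26].

Several of our tools are borrowed.

- The mini-batched Chebyshev recurrence (3) and its second-moment analysis follow De Sa, He, Mitliagkas, Ré and Xu [DHMRX17], whose momentum parameter is tuned to the spectrum.
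- Treating a random start as a single power step with the whole matrix product comes from [JJKNS16].
- The principle that growth of the iterate certifies its accuracy appears in [PX24].
- Phase 1 adapts binary search with lies [RMKWS80]. Selection is the metric median device of Nemirovski and Yudin; see [HS16].
- Inequality (14) is an elementary small-ball estimate for polynomials, in the spirit of [CW01].
- The ladder of eigenvalues used for Theorem 2.2(ii) is related to the support results of Dorsch and Schulz-Baldes [DS18].

We have not seen random shifts used to bypass bad factors, as in Lemmas 5.5 and 5.6.

## 5 Proof of the main theorems

Both proofs compare two estimates of the growth of the unnormalized iterate. It grows slowly while it is far from $\pm u$. On the other hand, it grows almost as fast as an auxiliary trajectory started at $u$. It must therefore spend most of its time near $\pm u$.

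We use three standard facts. First, a martingale $(Z_s)$ in Euclidean space, with $Z_0=0$ and increments of norm at most $\beta$, satisfies [Pin94, Theorem 3.5]
$$\mathbb P\big(\max_{s\le t}\|Z_s\|\ge y\big)\le2e^{-y^2/(2t\beta^2)}.\tag{6}$$
Second, for a uniform unit vector $x$ and a fixed $v\ne0$,
$$\mathbb P\big(|\langle v,x\rangle|\le\eta\|v\|/\sqrt n\big)\le\eta.\tag{7}$$
Third, if each of at most $K$ successive events has conditional probability at most $p$ given the past, a union bound over subsets gives
$$\mathbb P(\text{at least $N$ of them occur})\le2^Kp^N.\tag{8}$$

Define the cones
$$\mathsf G=\{x\ne0:\langle u,x\rangle\ge\|Px\|\},\qquad \mathsf G_0=\{x\ne0:\langle u,x\rangle\ge2\|Px\|\}.$$

**Lemma 5.1.** *Let $B$ be symmetric with $Bu=u$ and $\|PB\|_2\le1-h$, where $h\in(0,1]$. If $x\in\mathsf G$ and $\|e\|\le h\|x\|/2$, then $Bx+e\in\mathsf G$ and $\langle u,Bx+e\rangle\ge\langle u,x\rangle/4$.*

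### 5.1 Proof of Theorem 2.1

Rescale so that $\lambda=1$. We may assume $\theta^2\le c_0g$ with $c_0=10^{-4}$. Indeed, suppose $\theta^2>c_0g$. If $\theta>g/2$, then $\pi_t\ge1$ for large $C$. If $\theta\le g/2$, then $\theta>2c_0$, and the right side of (5) exceeds $\sqrt2$ for large $C$.

Write
$$\tau=\min(t,1/g),\qquad W=t\theta^2+\theta\sqrt{t\log(1/\delta)},\qquad \Pi=S^{(t)}\cdots S^{(1)}.$$
The *growth deficit* of a unit vector $x$ is $D(x)=-\log\|\Pi x\|$. If $S^{(s)}x_{s-1}=0$, then $D(x_0)=+\infty$. In that case we put $x_s=u$, only to keep the process defined.

The first lemma controls the error by the deficit, wherever the trajectory goes.

**Lemma 5.2.** *For either initialization, with probability at least $1-\delta/4$,*
$$g\sum_{s=0}^{t-1}\|Px_s\|^2\le2D(x_0)+CW,\qquad \Big\|\sum_{s=1}^tPx_s\Big\|\le\tau\big(\|Px_0\|+8D(x_0)+CW\big).$$

The second bounds the deficit near $u$.

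**Lemma 5.3.** *Fix a unit vector $x\in\mathsf G_0$. Let $\mathcal E$ be the event that $S^{(s)}\cdots S^{(1)}x\in\mathsf G$ for all $s\le t$. Then*
$$\mathbb P(\mathcal E^c)\le\pi_t/2,\qquad \mathbb P\big(\mathcal E,\ D(x)>\|x-u\|^2+CW\big)\le\delta/4.$$

Let $y=\sum_{s=1}^tx_s$. Since $\operatorname{err}(y/\|y\|)\le\|Py\|/|\langle u,y\rangle|$, it suffices to show that $D(x_0)<\infty$ and
$$\|Py\|\le C\tau(b+W),\qquad|\langle u,y\rangle|\ge t/2.\tag{9}$$
A warm start lies in $\mathsf G_0$, and unit vectors $x\in\mathsf G$ satisfy $\langle u,x\rangle\ge1/\sqrt2$. In this case the claims follow directly from the two lemmas.

For a random start, condition on $\Pi$ and apply (7) to its top right singular vector. With probability at least $1-\delta/4$,
$$\|\Pi x_0\|\ge\frac{\delta}{4\sqrt n}\|\Pi\|_2\ge\frac\delta{4\sqrt n}\|\Pi u\|.$$
Combine this with Lemma 5.3 at $x=u$ and with Lemma 5.2. Outside an event of probability $3\delta/4+\pi_t/2$, we obtain $D(x_0)\le C(b+W)$, the first inequality in (9), and
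$$\sum_{s=0}^{t-1}\|Px_s\|^2\le C(b+W)/g.\tag{10}$$

We may assume $b+W\le c_1gt$ for a small constant $c_1$. Otherwise (5) is trivial, because $b\ge1$. Unit vectors outside $\pm\mathsf G_0$ have $\|Px\|^2>1/5$. Hence, by (10), the first time $T$ at which $x_T\in\pm\mathsf G_0$ is at most $t/10$.

Since $T$ is a stopping time, Lemma 5.3 applies to the matrices that follow it. Except with probability $\pi_t/2$, the trajectory stays in the corresponding cone $\pm\mathsf G$ until time $t$. Then $|\langle u,y\rangle|\ge(t-T)/\sqrt2-T\ge t/2$, which completes (9). ∎

### 5.2 Proof of Theorem 2.3

Let $U_k$ be the Chebyshev polynomial of the second kind, and let $p=U_k/(k+1)$. For $\mu>0$, put
$$B=p(M/\mu),\qquad w=\max(1,\lambda/\mu),\qquad\Lambda(\mu)=p(w).$$
The next lemma says that the noise of a block is small compared with its gap, even when $\mu$ is far too small.

**Lemma 5.4.** *Write $\Lambda=\Lambda(\mu)$. The block $R=R(\mu,\sigma)$ has mean $B$, and $\|B\|_2\le\Lambda$. There is $h=h(\mu)\in(0,1/2]$ such that:*

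*(i) $\mathbb E\|(R-B)x\|^2\le(2\sigma h\Lambda)^2\|x\|^2$ for all $x$.*

*(ii) If $w\ge e^\gamma$, then $Bu=\Lambda u$, $\Lambda\ge\Lambda_0$ and $\|PB\|_2\le(1-h)\Lambda$.*

*(iii) If $e^\gamma\le w\le e^g$, then also $\Lambda\le\Lambda_1$ and $\|PB\|_2\le1$.*

Under (A2), a single block can annihilate the iterate. The shifts ensure that the product still grows almost as if its bad factors had been deleted.

**Lemma 5.5.** *Let $R_1,\dots,R_q$, with $q\le K$, be independent blocks with deterministic parameters $\mu^{(s)}$ and $\sigma^{(s)}\le\sigma_0$. Suppose that $N$ of them satisfy both $\mu^{(s)}\le e^{-\gamma}\lambda$ and $\Lambda(\mu^{(s)})\ge\Lambda_*$, where $\Lambda_*\ge1$. Let $x_0$ be a uniform unit vector and let $\xi_1,\dots,\xi_q$ be uniform on $[-1,1]$, all independent of each other and of the blocks. Then, with probability at least $1-3\cdot4^{-K}$,*
$$\|(R_q+\xi_qI)\cdots(R_1+\xi_1I)x_0\|\ge e^{-8K}\Lambda_*^{\,N-K/100}.$$

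Say that a test *lies* if it answers *large* at some $\mu\ge\lambda$, or *small* at some $\mu\le e^{-\gamma}\lambda$.

**Lemma 5.6.** *With probability at least $1-4\cdot2^{-K}$, at most $3K/100$ tests in Phase 1 lie.*

We analyze each phase conditionally on the success of the earlier ones. Define $i_*$ by $\mu_{i_*}\le\lambda<\mu_{i_*+1}$.

*Phase 0.* If $g>(\delta/4n)^2$, then $i_*\in\mathcal I$ and $|\mathcal I|\le C(n/\delta)^3$. Otherwise the phase costs at most $n+\theta^2/g^2\le g^{-1/2}+\theta^2/g^2$ queries, and $\mathbb E\|\widehat M-M\|_F^2\le(ng\lambda)^2$. With probability at least $1-\delta/4$,
$$\|\widehat M-M\|_2\le2ng\lambda/\sqrt\delta\le\lambda/2.$$
This gives $i_*\in\mathcal I$, while $|\mathcal I|\le Cn/\sqrt\delta$. In both cases $|\mathcal I|\le e^{K/200}$ if $C_0$ is large.

*Phase 1.* Work on the event of Lemma 5.6. A truthful *large* at $\mu_j$ implies $j\le i_*$, and a truthful *small* implies $j\ge i_*$. The weight of $i_*$ is therefore halved only in rounds that contain a lie.

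Every round that changes the weights multiplies their sum by at most $3/4$. If there are $N$ such rounds, then $2^{-3K/100}\le|\mathcal I|(3/4)^N$, so $N\le K/10$. Thus more than $K/4$ of the $K/2$ rounds contain no lie and change no weight. In each of them the pivot satisfies $|i-i_*|\le1$. It follows that $|\hat\imath-i_*|\le1$, and hence
$$e^\gamma\le\lambda/\mu\le e^{g}.$$
All parts of Lemma 5.4 now apply to this $\mu$.

*Phase 2.* Let $x_0,\dots,x_K$ be the iterates, and put $\eta=\varepsilon_0/3\ge e^{-K}$. Define
$$r_s=\|(R_s+\xi_sI)x_{s-1}\|,\quad e_s=\|(R_s-B)x_{s-1}\|,\quad z_s=\max(\|Px_s\|,\eta).$$
Lemma 5.4 gives
$$r_s\|Px_s\|\le2\|Px_{s-1}\|+e_s,\qquad r_s\le\Lambda+1+e_s.$$
Consequently
$$\frac{r_sz_s}{z_{s-1}}\le\begin{cases}2+e_s/\eta&\text{if }\|Px_s\|>\eta,\\ \Lambda\,(2+e_s/\eta)&\text{otherwise.}\end{cases}$$
Let $N$ count the indices $s\ge1$ of the first kind. Multiplying over $s$ gives
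$$\eta\prod_sr_s\le\Lambda^{K-N}\prod_s(2+e_s/\eta).$$
The conditional mean of each $e_s$ is at most $\sigma_0\varepsilon_0\le\eta$. By Markov's inequality, the last product is at most $12^K$ except with probability $4^{-K}$. By Lemma 5.5, $\prod_sr_s\ge e^{-8K}\Lambda^{K-K/100}$ except with probability $3\cdot4^{-K}$.

Together these give $\Lambda^{N-K/100}\le(12e^9)^K\le e^{12K}$. Since $\Lambda\ge e^{1000}$, we have $N<K/2$. The selected vector therefore satisfies $\|Px\|\le\varepsilon_0$.

*Phase 3.* Suppose $\|Px\|\le\varepsilon_{j-1}=2\varepsilon_j\le1/2$. Each block has $\|(R-B)x\|\le\varepsilon_j$ with probability at least $1-\sigma_0^2$. In that case $\|PRx\|\le3\varepsilon_j$ and $|\langle u,Rx\rangle|\ge\Lambda/2$, so the normalized image is within $\varepsilon_j/3$ of $u$. By (8), this holds for more than half of the blocks except with probability $2^{-N_j}$. Selection then gives $\|Px\|\le\varepsilon_j$. At the end, $\operatorname{err}(x)\le\sqrt2\,\varepsilon_J\le\varepsilon$.

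*Totals.* The failure probability is at most $\delta/4+8\cdot2^{-K}+\sum_j2^{-N_j}\le\delta$.

We have $\varepsilon_0\ge\frac12\min(\frac12,\theta g^{-3/4})$. By (4), Phases 0–2 thus cost at most $CK(g^{-1/2}+\theta^2/g^2)$ queries. For $j\ge1$ we have $g^{-1/2}\le\theta^2/(g\varepsilon_j)^2$, so Phase 3 costs at most
$$C\frac{\theta^2}{(g\varepsilon)^2}\sum_{j=1}^J4^{j-J}N_j\le C\frac{\theta^2\log(1/\delta)}{(g\varepsilon)^2}.$$
Since $\log\frac1{\varepsilon\delta}\le C\varepsilon^{-2}\log\frac1\delta$, the total is at most $CQ$. ∎

## 6 Proof of technical lemmas

### 6.1 Proof of Lemma 5.1

Let $a=\langle u,x\rangle>0$. Then $\|x\|\le\sqrt2a$, so $\|e\|\le ha/\sqrt2$ and $|\langle u,e\rangle|+\|Pe\|\le ha$. Hence
$$\langle u,Bx+e\rangle-\|P(Bx+e)\|\ge a-(1-h)a-ha=0.$$
Also $\langle u,Bx+e\rangle\ge(1-1/\sqrt2)a\ge a/4$. ∎

### 6.2 Proof of Lemma 5.2

Put
$$e_s=(S^{(s)}-M)x_{s-1},\quad r_s=\|S^{(s)}x_{s-1}\|,\quad\zeta_s=\langle Mx_{s-1},e_s\rangle,\quad q_s=1-\|Mx_{s-1}\|^2.$$
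Then $g\|Px_{s-1}\|^2\le q_s\le1$, and
$$r_s^2=1-q_s+2\zeta_s+\|e_s\|^2.$$
The $\zeta_s$ are martingale differences bounded by $\theta$. Sum the inequality $2\log r_s\le r_s^2-1$ and apply (6). With probability at least $1-\delta/8$,
$$\sum_{s=1}^tq_s\le2D(x_0)+CW.\tag{11}$$
This proves the first claim.

For the second, note that $|1-r_s|\le q_s+\theta$. The identity $1-r=\frac12(1-r^2)+\frac12(1-r)^2$ then yields
$$|1-r_s+\zeta_s|\le\tfrac32(q_s+\theta^2).$$
Moreover $x_s-Mx_{s-1}=e_s+(1-r_s)x_s$, which has norm at most $q_s+2\theta$. We can therefore write $x_s=Mx_{s-1}+f_s+\Delta_s$, where
$$f_s=e_s-\zeta_sMx_{s-1},\qquad\Delta_s=(1-r_s+\zeta_s)x_s-\zeta_s(x_s-Mx_{s-1}).$$
The $f_s$ are martingale differences with $\|f_s\|\le2\theta$, and $\|\Delta_s\|\le4(q_s+\theta^2)$.

Let $A_j=P\sum_{i=0}^{j-1}M^i$, so that $\|A_j\|_2\le\tau$ for $j\le t$. Solving the recursion gives
$$\sum_{s=1}^tPx_s=A_tMPx_0+\sum_{s=1}^tA_{t-s+1}f_s+\sum_{s=1}^tA_{t-s+1}\Delta_s.$$
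The first term has norm at most $\tau\|Px_0\|$. By (6), the second has norm at most $C\tau W$ with probability at least $1-\delta/8$. By (11), the third has norm at most $\tau(8D(x_0)+CW)$. ∎

### 6.3 Proof of Lemma 5.3

Let $y_s=S^{(s)}\cdots S^{(1)}x$. If $\theta\le g/2$, Lemma 5.1 with $h=g$ shows that $\mathcal E$ holds almost surely.

For larger $\theta$, let $\ell=\lceil1/g\rceil\le2/g$ and $v_s=y_s-M^sx$. Let $T$ be the first time at which $\|v_s\|>1/20$. For $s\le T$ we have $\|y_{s-1}\|\le2$, so
$$\|v_s\|^2\le\|v_{s-1}\|^2+2\langle Mv_{s-1},(S^{(s)}-M)y_{s-1}\rangle+4\theta^2.$$
The middle terms, stopped at $T$, are martingale differences bounded by $\theta$. Also $4\ell\theta^2\le8c_0<1/800$. Hence (6) gives $\mathbb P(T\le\ell)\le2e^{-cg/\theta^2}$.

On $\{T>\ell\}$, for every $s\le\ell$,
$$\langle u,y_s\rangle\ge\frac2{\sqrt5}-\frac1{20},\qquad\|Py_s\|\le\frac{e^{-gs}}{\sqrt5}+\frac1{20}.$$
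Thus $y_s\in\mathsf G$ for $s\le\ell$, and $y_\ell\in\mathsf G_0$. Normalize $y_\ell$ and repeat. At most $1+gt$ repetitions cover $t$ steps, which proves the first claim.

For the second claim, define
$$\eta_s=\frac{\langle u,(S^{(s)}-M)y_{s-1}\rangle}{\langle u,y_{s-1}\rangle}$$
if $y_{s-1}\in\mathsf G$, and $\eta_s=0$ otherwise. These are martingale differences with $|\eta_s|\le\sqrt2\theta\le1/2$. On $\mathcal E$ we have $\|y_t\|\ge\langle u,y_t\rangle=\langle u,x\rangle\prod_s(1+\eta_s)$. Using $\log(1+\eta)\ge\eta-\eta^2$, we get
$$D(x)\le-\log\langle u,x\rangle-\sum_s\eta_s+2t\theta^2.$$
Finally, $-\log\langle u,x\rangle\le2(1-\langle u,x\rangle)=\|x-u\|^2$, and (6) bounds the sum. ∎

### 6.4 Proof of Lemma 5.4

Write $w=\cosh\phi$ with $\phi\ge0$, so that $U_j(w)=\sinh((j+1)\phi)/\sinh\phi$. Formulas at $\phi=0$ are understood as limits. Since $|U_j|\le U_j(w)$ on $[-w,w]$, we have $\|U_j(M/\mu)\|_2\le U_j(w)$. In particular, $\|B\|_2\le\Lambda$. Set
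$$\kappa=\frac{\tanh((k+1)\phi)}{\tanh\phi}\in[1,k+1],\qquad h=\frac\kappa{2(k+1)}.$$
For $1\le j\le i\le k$, the addition formula for $\sinh$ gives
$$\kappa_{ij}:=\frac{2w\,U_{i-j}(w)U_{j-1}(w)}{U_i(w)}=\frac{2\coth\phi}{\coth((i+1-j)\phi)+\coth(j\phi)}\le\kappa.\tag{12}$$

(i) Take $\|x\|=1$. Solving (3) gives
$$y_i=U_i(M/\mu)x+\frac2\mu\sum_{j=1}^iU_{i-j}(M/\mu)(\bar S_j-M)y_{j-1}.$$
The summands are martingale differences, so $\mathbb ER=B$. Let $V_i=\mathbb E\|y_i-\mathbb Ey_i\|^2/U_i(w)^2$. Orthogonality of the summands, (A2) and (12) imply
$$V_i\le\frac{\theta^2\kappa^2}m\sum_{j=0}^{i-1}(1+V_j).$$
By induction, $1+V_k\le(1+\theta^2\kappa^2/m)^k$. The choice of $m$ gives $k\theta^2\kappa^2/m\le2\sigma^2h^2\le1/2$. Hence $V_k\le4\sigma^2h^2$, which is (i).

(ii) Here $w=\lambda/\mu$, so $Bu=\Lambda u$. The polynomial $p$ is convex on $[1,\infty)$, with $p(1)=1$ and $p'(1)=k(k+2)/3$. Therefore $\Lambda\ge k^2\gamma/3\ge\Lambda_0$.

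The roots $\alpha_i$ of $p$ lie in $(-1,1)$ and are symmetric about zero. So
$$\psi(v):=\frac{vp'(v)}{p(v)}=\sum_i\frac{v^2}{v^2-\alpha_i^2}$$
is nonincreasing on $[1,\infty)$. Differentiating the Chebyshev recurrence gives $U_k'=2\sum_{j=1}^kU_{k-j}U_{j-1}$, so $\psi(w)=\sum_j\kappa_{kj}$.

Put $j'=\min(j,k+1-j)$. By (12) and the concavity of $\tanh$,
$$\kappa_{kj}\ge\frac{\tanh(j'\phi)}{\tanh\phi}\ge\frac{\kappa j'}{k+1}.$$
Summing over $j$ gives $\psi(w)\ge\kappa k/4\ge hk^2/2$. It follows that
$$\log\frac{p(w)}{p(we^{-\gamma})}\ge\gamma\,\psi(w)\ge3h.\tag{13}$$
The other eigenvalues of $M/\mu$ have modulus at most $we^{-\gamma}$, and $we^{-\gamma}\ge1$. By (13), $\|PB\|_2\le p(we^{-\gamma})\le e^{-3h}\Lambda\le(1-h)\Lambda$.

(iii) The other eigenvalues of $M/\mu$ now have modulus at most $e^g(1-g)\le1$, so $\|PB\|_2\le1$. Also $\phi^2/2\le w-1\le2g$. Hence $\Lambda\le e^{k\phi}\le e^{2k\sqrt g}\le\Lambda_1$. ∎

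### 6.5 Proof of Lemma 5.5

We first construct a subproduct that grows. Start from $y=u$ and scan the $N$ distinguished indices in increasing order. Let $B_s,h_s,\Lambda^{(s)}$ be the quantities of Lemma 5.4 for $R_s$. Accept $s$ if
$$\|(R_s-B_s)y\|\le h_s\Lambda^{(s)}\|y\|/2,$$
and in that case replace $y$ by $R_sy$. By Lemma 5.1 applied to $B_s/\Lambda^{(s)}$, the vector $y$ stays in $\mathsf G$. Each acceptance multiplies $\langle u,y\rangle$ by at least $\Lambda_*/4$.

By Lemma 5.4(i), each rejection has conditional probability at most $16\sigma_0^2\le8^{-100}$. By (8), there are fewer than $K/100$ rejections except with probability $4^{-K}$. Let $A$ be the accepted set, and let $R_A$ be the ordered product of its blocks. Then
$$\|R_A^*u\|\ge\langle u,R_Au\rangle\ge4^{-K}\Lambda_*^{N-K/100}.$$
The set $A$ depends only on the blocks. So (7) shows that, except with a further probability $4^{-K}$, the number $a=\langle u,R_Ax_0\rangle$ satisfies
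$$|a|\ge16^{-K}n^{-1/2}\Lambda_*^{N-K/100}.$$

Now condition on the blocks and on $x_0$. The function
$$F(\xi)=\langle u,(R_q+\xi_qI)\cdots(R_1+\xi_1I)x_0\rangle$$
is affine in each $\xi_s$, and $a$ is its coefficient of $\prod_{s\notin A}\xi_s$.

For $\xi$ uniform on $[-1,1]$ and real $\alpha,\beta$,
$$\mathbb E|\alpha+\beta\xi|^{-1/2}\le2\max(|\alpha|,|\beta|)^{-1/2}.$$
Indeed, for fixed $\beta\ne0$ the left side is largest at $\alpha=0$, where it equals $2|\beta|^{-1/2}$. When $|\alpha|\ge|\beta|$, use $|\alpha+\beta\xi|\ge|\alpha|(1-|\xi|)$ instead.

Integrate the variables one at a time, each time keeping the part of $F$ that contains the coefficient $a$. This gives
$$\mathbb E|F|^{-1/2}\le2^K|a|^{-1/2}.\tag{14}$$
By Markov's inequality, $|F|\ge64^{-K}|a|$ except with probability $4^{-K}$. Since $K\ge\log n$, we have $1024^{-K}n^{-1/2}\ge e^{-8K}$, and the lemma follows. ∎

### 6.6 Proof of Lemma 5.6

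Condition on Phase 0. If $\mu\ge\lambda$, then $\Lambda=1$, and the answer *large* has conditional probability at most $\sigma_0^2$ by Lemma 5.4(i). By (8), there are at most $K/100$ lies of this kind except with probability $4^{-K}$.

For the other kind we must account for adaptivity. The numbers $k$ and $m$ do not depend on $\mu$, so we can reserve in advance $km$ matrices and one shift for each of the $K$ tests. Fix a string of $K$ answers. It determines all the tested values, the set of tests that update $x$, and the number $N$ of lying *small* answers. Apply Lemma 5.5 to the blocks of the updating tests, with $\Lambda_*=\Lambda_0$. By a union bound, its conclusion holds for all $2^K$ strings except with probability $3\cdot2^{-K}$.

For the string that actually occurs, every update has $\|(R+\xi I)x\|\le3$. Hence
$$e^{-8K}\Lambda_0^{N-K/100}\le3^K.$$
Since $\Lambda_0=e^{1000}$, this forces $N\le K/50$. ∎

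## 7 Lower bounds

### 7.1 Proof of Theorem 2.2(i)

Let $\vartheta=c_2\theta$ for a small universal $c_2$, and let $\rho=\vartheta^2/g\le c_2^2$. With independent uniform signs $\omega_s$, take
$$S^{(s)}=\begin{pmatrix}1&0\\0&1-g\end{pmatrix}+\omega_s\vartheta\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
By Lemma 5.1, $x_s$ is a positive multiple of $(1,y_s)$ with $|y_s|\le1$. The slope evolves by
$$y'=\frac{(1-g)y+\omega\vartheta(1-y)}{1+\omega\vartheta(1+y)}=(1-g)y+O(\vartheta).$$
Averaging over the sign gives
$$\mathbb E[y'\mid y]=\frac{(1-g)y-\vartheta^2(1-y^2)}{1-\vartheta^2(1+y)^2}=(1-g)y-\vartheta^2+O(\vartheta^2|y|+\vartheta^4).\tag{15}$$
Expanding the fourth power around $(1-g)y$ gives
$$\mathbb E[y'^4\mid y]\le(1-g)y^4+C\vartheta^2(y^2+\vartheta^2)\le(1-g/2)y^4+C\vartheta^4/g.\tag{16}$$

Time averages of bounded martingale differences tend to zero almost surely. So (16) yields $t^{-1}\sum_{s\le t}y_s^4\le C\rho^2+o(1)$. Then (15) and Hölder's inequality yield
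$$\frac1t\sum_{s\le t}y_s=-\rho+O(\rho^{3/2})+o(1).$$
The second coordinate of $x_s$ is $y_s+O(|y_s|^3)$, so its time average satisfies the same estimate. The average of the $x_s$ has norm at most one. For small $c_2$, therefore, $\liminf_t\operatorname{err}(\hat u^{(t)})\ge\rho/2$. ∎

### 7.2 Proof of Theorem 2.2(ii)

Let $q=\lceil1/g\rceil+1$, and let $A$ be the $q\times q$ diagonal matrix with entries $\max(0,1-(i-1)g)$. Write $\mathbf e_i$ for the coordinate vectors. Call $A+E$ *admissible* if $E$ is symmetric and $\|E\|_2\le\theta$. Taking $E$ to be a multiple of a reflection, we can send a unit vector $x$ to any point within $\theta$ of $Ax$.

We claim that every nonzero vector is annihilated by some product of admissible matrices. First make its first coordinate nonzero. Then apply $A$ until its direction is close to $\pm\mathbf e_1$, and use one more step to reach that direction exactly.

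Next let $x$ be a unit vector in the span of $\mathbf e_i$ and $\mathbf e_{i+1}$, and let $r=\langle x,Ax\rangle\in[0,1]$. Then
$$\|Ax-rx\|\le g\,|\langle x,\mathbf e_i\rangle\langle x,\mathbf e_{i+1}\rangle|\le g/2.$$
So $x$ can be sent to $rx'$ for any unit vector $x'$ with $\|x'-x\|\le\theta-g/2$. Finitely many such steps turn the direction from $\mathbf e_1$ to $\mathbf e_2$, and so on up to $\mathbf e_q$. Since $A\mathbf e_q=0$, the claim follows.

Annihilating a nonzero vector in the range of a product lowers its rank. Hence some product $(A+E_L)\cdots(A+E_1)$ of admissible matrices is zero. Let $E^{(s)}$ be i.i.d. and uniform on $\{\pm E_1,\dots,\pm E_L\}$, and set
$$M=A\oplus(1-g),\qquad S^{(s)}=(A+E^{(s)})\oplus(1-g).$$
Almost surely the word $E_1,\dots,E_L$ eventually occurs. If the last coordinate of $x_0$ is nonzero, the iterates are from then on constant and equal to $\pm\mathbf e_{q+1}$. This vector is orthogonal to $u=\mathbf e_1$. ∎

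### 7.3 Proof of Theorem 2.4

In (i) and (ii) we have $\lambda=1$, and we allow the algorithm to see the whole matrices. For the two testing inequalities, see [Tsy09, Chapter 2].

(i) Let $\sin\alpha=2\varepsilon$, $u_\pm=(\cos\alpha,\pm\sin\alpha,0,\dots,0)$ and $M_\pm=(1-g)I+gu_\pm u_\pm^*$. These two matrices differ only in the entries $(1,2)$ and $(2,1)$. Form $S$ by replacing both entries with $\theta\omega/2$, where $\omega$ is a random sign with mean $\pm\beta$ and
$$\beta=2g\sin\alpha\cos\alpha/\theta\le4g\varepsilon/\theta\le1/2.$$
Then (A1) holds, and the two laws of $S$ have Kullback–Leibler divergence at most $3\beta^2$. An estimate with error at most $\varepsilon$ identifies the law. The Bretagnolle–Huber inequality gives $2\delta\ge\frac12e^{-3\beta^2T}$, which proves (i).

(ii) Let $M=(1-g)I+g\,\mathbf e_i\mathbf e_i^*$ for a uniformly random $i$. Let $S=(1-g)I+\frac\theta2\operatorname{diag}(\omega_1,\dots,\omega_n)$, with independent signs. The sign $\omega_i$ has mean $2g/\theta$, and the others have mean zero. Again (A1) holds. Each law has divergence at most $4g^2/\theta^2$ from the law with unbiased signs. Fano's inequality gives
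$$(1-\delta)\log n\le4Tg^2/\theta^2+\log2,$$
which proves (ii).

(iii) We use the rank-one case of [SER18, Theorem 1], with its gap parameter equal to $3g$:

*For $g\le1/6$ and $n\ge g^{-C}$, there is a distribution on symmetric matrices with positive leading eigenvalue and gap at least $g$ that has the following property. A randomized adaptive algorithm making at most $cg^{-1/2}\log n$ exact products finds a unit vector $v$ with $\langle v,(M^2)^{1/2}v\rangle\ge(1-g/4)\lambda$ with probability at most $\exp(-n^c)$.*

Run the given algorithm on this distribution with $S^{(s)}=M$. Supply $\lambda_0=\|Mx\|$ for a uniform unit vector $x$. By (7), this input is valid with probability at least $1-n^{-1/2}$. So with probability at least $1/2$, the output $\hat u$ satisfies $|\langle u,\hat u\rangle|\ge1/2$.

Let $\ell=\lceil4/\sqrt g\rceil$. With $\ell$ further products, maximize $\|Mv\|$ over unit vectors $v$ in the span of $\hat u,M\hat u,\dots,M^{\ell-1}\hat u$. This span contains $U_{\ell-1}(M/\lambda)\hat u$. We have $U_{\ell-1}(1)=\ell$, and $(1-z^2)U_{\ell-1}(z)^2\le1$ on $[-1,1]$. Therefore
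$$\frac{\langle v,(M^2)^{1/2}v\rangle}\lambda\ge\frac{\|Mv\|^2}{\lambda^2}\ge1-\frac4{\ell^2}\ge1-\frac g4.$$
Hence $T+\ell+1\ge cg^{-1/2}\log n$. After enlarging $C$ and decreasing $c$, this gives $T\ge cg^{-1/2}\log n$.

Since $\varepsilon,\delta\ge1/n$, this bound covers the first term of $Q$. Each of the other two terms is covered by (i) or (ii) when the corresponding condition on $\theta$ holds, and is at most $64\log n$ when it fails. Thus $T\ge cQ$. ∎
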